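\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Reg}{\mathcal{R}(C)}
\newcommand{\Pl}[1]{\mathcal{P}_{#1}}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\invpref}{\sqsubseteq^{-1}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\last}{\mathsf{out}}
\newcommand{\minit}{m_{\mathsf{init}}}
\newcommand{\upd}{\alpha_{\mathsf{upd}}}

\title{Playing Optimally with Arena-Independent Finite Memory:\\ A Proof by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
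\maketitle

\begin{abstract}
Strategies in two-player games on finite graphs model controllers, and these are easiest to build when their memory can be fixed before the graph is known. Extending a theorem of Gimbert and Zielonka, Bouyer, Le Roux, Oualhadj, Randour and Vandenhove determined when this is possible: a memory skeleton $\M$ lets both players play optimally in all games exactly when the preference relation and its inverse are $\M$-monotone and $\M$-selective.

We give a short, self-contained proof of this theorem in its full generality. Earlier proofs build Nash equilibria recursively, by splitting the arena and recombining the solutions of its parts. We use instead the first-cycle method of Ehrenfeucht and Mycielski. At any given state, backward induction on a finite tree finds one edge that the owner of the state can always take without loss. Doing this for one state after another yields the optimal strategy.
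\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Games and simple controllers.}
A system and its hostile environment can be modeled as two players, $\Pl1$ and $\Pl2$, who move a token along the colored edges of a finite graph. A \emph{preference relation} ranks the resulting infinite sequences of colors: $\Pl1$ wants a high one and $\Pl2$ a low one. An optimal strategy of $\Pl1$ is then a best possible controller, and one would like to know how much of the past it has to remember.

\paragraph{The characterization.}
Gimbert and Zielonka~\cite{GZ05} showed that neither player needs any memory if and only if the preference relation and its inverse are \emph{monotone} and \emph{selective}. Bouyer, Le Roux, Oualhadj, Randour and Vandenhove~\cite{BLORV22} extended this to strategies whose memory is a fixed finite automaton $\M$ reading the colors. Their result is Theorem~\ref{thm:main} below. Both papers derive a \emph{lifting corollary}, which reduces two-player games to one-player games.

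\paragraph{The existing proofs.}
The hard direction is the construction of optimal strategies. All proofs that we know follow the scheme of~\cite{GZ05}. This includes the proof in~\cite{BLORV22} and the later proofs of the lifting corollary~\cite{Koz22,BORV23,Van23}. The scheme is an induction on arenas, which asserts that a memoryless Nash equilibrium exists and has the one-player theorem as its base case. The edges leaving a state of $\Pl1$ are split in two, both smaller games are solved, and the solutions are compared. Player $\Pl1$ adopts the better one, while $\Pl2$ must switch between the two. Since switching takes memory, the induction hypothesis is lost. To recover it, the step is run again with the players exchanged, and the two equilibria obtained are recombined into a third.

\paragraph{Our approach.}
We work in the product of the arena with $\M$ and make three observations.
\begin{enumerate}
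\item By selectivity, every play is matched or beaten by a \emph{lasso}, that is, a play that closes a first cycle and repeats it forever.
\item By monotony, the lassos from a state $t$ can be ranked independently of how $t$ was reached. So the game from $t$, stopped at its first cycle, can be solved by backward induction. By the first observation, this also solves the infinite game from $t$.
\item The state $t$ occurs in the game tree only at the root, so this solution always uses the same edge at $t$. The owner of $t$ loses nothing by adopting it upon reaching $t$. Hence the other edges at $t$ can be deleted.
\end{enumerate}
Once all states of a player have been treated, he has a single strategy left, and it is optimal.

\paragraph{Critical analysis.}
The simplification comes from finding the edge to keep \emph{directly}, without solving smaller two-player games first. There is thus no induction on equilibria, no comparison of two subgames, no switching between their solutions, and no recombination. The edges of each player are deleted independently of those of the other. The one-player theorem is replaced by a statement about a single play, and becomes a consequence of the proof. The only added ingredient is backward induction on a finite tree, and the only outside facts used are K\"onig's lemma and elementary properties of finite automata.

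\paragraph{Related work.}
The idea of solving a game up to its first cycle, and of using the solution to make a strategy forget its past at a chosen state, comes from the work of Ehrenfeucht and Mycielski on mean-payoff games~\cite{EM79}. First-cycle games were studied further by Bj\"orklund, Sandberg and Vorobyov~\cite{BSV04} and by Aminof and Rubin~\cite{AR17}, who obtain general \emph{sufficient} conditions for memoryless determinacy. In these works the outcome depends on the cycle alone. \.Zyndul~\cite{Zyn26} studies complexity and memory when the finite path leading to the cycle counts as well. Bouyer et al.~\cite[Section~6]{BLORV22} suggest first-cycle games as a possible source of sufficient conditions for finite memory. We show that the method gives their entire characterization, once the outcome is taken to be the infinite word that the lasso spells.

Three more ingredients are borrowed. Arenas labeled by memory states are due to Kopczy\'nski~\cite{Kop08} and correspond to the covered arenas of~\cite{BLORV22}. Lemma~\ref{lem:lasso} applies selectivity in the same way as~\cite{GZ05,BLORV22}, but to one play. Section~\ref{sec:necessity} merges the two automata constructions of these papers into one.

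\paragraph{Outline.}
Section~\ref{sec:prelims} fixes the setting and Section~\ref{sec:charac} states the results. Sections~\ref{sec:necessity} and~\ref{sec:sufficiency} each prove one implication. Section~\ref{sec:discussion} discusses by-products and limits.

\section{Preliminaries}
\label{sec:prelims}

The setting is that of~\cite{BLORV22}.

\paragraph{Languages of colors.}
Fix a set $C$ of \emph{colors}, possibly infinite. Let $\Reg$ be the family of regular languages over finite subsets of $C$. For $K\subseteq C^*$, let $[K]$ be the set of infinite words all of whose finite prefixes are prefixes of words of $K$. Note that $[wK]=w[K]$ for $w\in C^*$.

\paragraph{Arenas.}
An \emph{arena} $\A=(S_1,S_2,E)$ has a finite set of states $S=S_1\uplus S_2$ and a finite set of edges $E\subseteq S\times C\times S$, with at least one edge leaving each state. Player $\Pl i$ \emph{owns} the states in $S_i$. A \emph{history} $\rho$ is a finite path, possibly reduced to one state, and $\last(\rho)$ is its last state. A \emph{play} is an infinite path. We write $\col(\cdot)$ for the word of colors along a path.

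We use K\"onig's lemma in the following form: in a finite edge-colored graph, if infinitely many prefixes of $x\in C^\omega$ label paths from a vertex $r$, then $x$ labels an infinite path from $r$.

\paragraph{Memory skeletons.}
A \emph{memory skeleton} $\M=(M,\minit,\upd)$ consists of a finite set $M$, an initial state $\minit\in M$ and an update function $\upd\colon M\times C\to M$. Let $L_{m,m'}$ be the set of finite words that lead from $m$ to $m'$. The skeleton $\M_1\otimes\M_2$ runs two skeletons $\M_1$ and $\M_2$ in parallel.

\paragraph{Strategies.}
A \emph{strategy} of $\Pl i$ maps each history ending in $S_i$ to an edge leaving its last state. A play is \emph{consistent} with the strategy if $\Pl i$ follows it throughout. The strategy is \emph{memoryless} if its choice after $\rho$ depends only on $\last(\rho)$. It is \emph{based on $\M$} if its choice depends only on $\last(\rho)$ and on the state of $\M$ reached from $\minit$ by reading $\col(\rho)$.

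\paragraph{Preference relations.}
A \emph{preference relation} is a total preorder $\pref$ on $C^\omega$. For $W,W'\subseteq C^\omega$, we write $W\pref W'$ if every $x\in W$ satisfies $x\pref x'$ for some $x'\in W'$. For words and for sets, $X\sqsubset Y$ means that $Y\pref X$ fails. Each definition given for $\Pl1$ and $\pref$ applies to $\Pl2$ with the inverse preorder $\invpref$ on words in place of $\pref$.

\paragraph{Optimal strategies.}
Let $\sigma,\sigma'$ be strategies of $\Pl1$. We say that $\sigma'$ is \emph{at least as good as} $\sigma$ from a state $s$ if, for every play $\pi'$ from $s$ consistent with $\sigma'$, some play $\pi$ from $s$ consistent with $\sigma$ satisfies $\col(\pi)\pref\col(\pi')$. This transitive relation is the inclusion of upward closures used in~\cite{BLORV22}, spelled out. A strategy is \emph{optimal from $s$} if it is at least as good as every strategy from $s$. A \emph{UFM} (uniformly optimal finite-memory) \emph{strategy based on $\M$} is a strategy based on $\M$ that is optimal from all states.

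\section{Characterization}
\label{sec:charac}

\subsection{Concepts}

\paragraph{Monotony and selectivity.}
The two properties below come from~\cite{BLORV22}. Informally, the first says that prefixes which $\M$ does not distinguish never rank two continuations in opposite ways. The second says that nothing is gained by mixing cycles on one memory state.

\begin{defi}[$\M$-monotony]
The relation $\pref$ is \emph{$\M$-monotone} if, for all $m\in M$, $w,w'\in L_{\minit,m}$ and $K_1,K_2\in\Reg$,
\[
[wK_1]\sqsubset[wK_2]\implies[w'K_1]\pref[w'K_2].
\]
\end{defi}

\begin{defi}[$\M$-selectivity]
The relation $\pref$ is \emph{$\M$-selective} if, for all $m\in M$, $w\in L_{\minit,m}$ and $K_1,K_2,K_3\in\Reg$ with $K_1,K_2\subseteq L_{m,m}$,
\[
[w(K_1\cup K_2)^*K_3]\pref[wK_1^*]\cup[wK_2^*]\cup[wK_3].
\]
\end{defi}

\paragraph{Labeled arenas, lassos and unfoldings.}
An \emph{$\M$-arena} is an arena with a labeling $\mu\colon S\to M$ such that $\mu(s')=\upd(\mu(s),c)$ for every edge $(s,c,s')$. A history from $s$ to $s'$ then spells a word of $L_{\mu(s),\mu(s')}$. The labeling remains valid when edges are deleted.

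A \emph{lasso} is a play that never leaves the same state by two different edges. It therefore repeats forever the first cycle that it closes.

\begin{defi}[Unfolding]
\label{def:unfolding}
Let $t$ be a state of an $\M$-arena $\A$. The \emph{unfolding of $\A$ from $t$} is the following $\M$-arena $\U$. Its states are the histories from $t$ that repeat no state, and its \emph{root} is the empty one. A state $\rho$ has the owner and the label of $\last(\rho)$. For each edge $e$ of $\A$ leaving $\last(\rho)$, it has one outgoing edge of the same color:
\begin{itemize}
\item a \emph{tree edge} to $\rho e$, if $\rho e$ repeats no state;
\item otherwise, a \emph{back edge} to the unique prefix of $\rho$ that ends in the target of $e$.
\end{itemize}
\end{defi}

Paths of $\A$ from $t$ correspond bijectively to paths of $\U$ from the root, with the same colors and owners. Hence strategies correspond as well. The root is the only state $\rho$ of $\U$ with $\last(\rho)=t$.

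\subsection{Main results}

\begin{thm}[Equivalence~\cite{BLORV22}]
\label{thm:main}
For every preference relation $\pref$ and every memory skeleton $\M$, the following are equivalent.
\begin{enumerate}
\item In every arena, both players have UFM strategies based on $\M$.
\item Both $\pref$ and $\invpref$ are $\M$-monotone and $\M$-selective.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:necessity}, applied to each player, shows that (1) implies (2). Corollary~\ref{cor:UFM} gives the converse.
\end{proof}

\begin{cor}[Lifting corollary~\cite{BLORV22}]
Suppose that, for $i=1,2$, player $\Pl i$ has a UFM strategy based on $\M_i$ in every arena where he owns all states. Then both players have UFM strategies based on $\M_1\otimes\M_2$ in every arena.
\end{cor}

\begin{proof}
A strategy based on $\M_i$ is also based on $\M=\M_1\otimes\M_2$. Apply Theorem~\ref{thm:necessity} to each player with this skeleton, and then Theorem~\ref{thm:main}.
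\end{proof}

\subsection{Example}

We illustrate the method on the arena of Figure~\ref{fig:example}. The skeleton has one state, and $\Pl1$ owns all states and wants to see the color $\top$. In the unfolding from $p$, both moves at the root lead to a winning lasso. Backward induction may thus select the edge from $p$ to $q$, in which case we delete the edge from $p$ to $g$. We next unfold the \emph{remaining} arena from $q$. Moving to $p$ now leads only to a losing lasso, so the edge from $q$ to $g$ is kept, and the resulting strategy is optimal.

The states must be treated one after another. In the original arena, the edge from $q$ to $p$ would also have been a valid choice at $q$, but it loses when combined with our choice at $p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,st/.style={draw,circle,minimum size=8mm,inner sep=0pt}]
\node[st] (p) at (0,0) {$p$};
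\node[st] (q) at (2.4,0) {$q$};
\node[st] (g) at (1.2,-1.7) {$g$};
\draw[->] (p) to[bend left=18] (q);
\draw[->] (q) to[bend left=18] (p);
\draw[->] (p) -- node[left] {$\top$} (g);
\draw[->] (q) -- node[right] {$\top$} (g);
\path[->] (g) edge[loop right] (g);
\node[st] (up) at (6,0) {$p$};
\node[st] (upq) at (8.4,0) {$pq$};
\node[st] (upg) at (6,-1.7) {$pg$};
\node[st] (upqg) at (8.4,-1.7) {$pqg$};
\draw[->] (up) to[bend left=18] (upq);
\draw[->,dashed] (upq) to[bend left=18] (up);
\draw[->] (up) -- node[left] {$\top$} (upg);
\draw[->] (upq) -- node[right] {$\top$} (upqg);
\path[->,dashed] (upg) edge[loop right] (upg);
\path[->,dashed] (upqg) edge[loop right] (upqg);
\end{tikzpicture}
\caption{An arena (left) and its unfolding from $p$ (right). Back edges are dashed, and unmarked edges have color $\bot$.}
\label{fig:example}
\end{figure}

\section{From finite memory to monotony and selectivity}
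\label{sec:necessity}

\begin{thm}
\label{thm:necessity}
If $\Pl1$ has a UFM strategy based on $\M$ in every arena where he owns all states, then $\pref$ is $\M$-monotone and $\M$-selective.
\end{thm}

By symmetry, the same is true of $\Pl2$ and $\invpref$. The idea is to glue several automata at a state $t$ where the memory always has the same content. A strategy based on $\M$ must then commit to one of them.

\begin{proof}
Let $m\in M$, let $w,w'\in L_{\minit,m}$, and let $K_1,\dots,K_4\in\Reg$ with $K_1,K_2\subseteq L_{m,m}$. Put $K=(K_1\cup K_2)^*(K_3\cup K_4)$. We claim that
\begin{equation}
\label{eq:commit}
[wK]\pref[wJ]\quad\text{and}\quad[w'K]\pref[w'J]\qquad\text{for some }J\in\{K_1^*,K_2^*,K_3,K_4\}.
\end{equation}
Taking $K_4=\emptyset$ gives $\M$-selectivity. Now take $K_1=K_2=\emptyset$. Then $K=K_3\cup K_4$, and since $[\emptyset^*]$ is empty, we may assume that $J\in\{K_3,K_4\}$. If $[wK_3]\sqsubset[wK_4]$, the first inequality forces $J=K_4$, and the second gives $[w'K_3]\pref[w'K_4]$. This is $\M$-monotony.

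To prove~\eqref{eq:commit}, we may assume that $[K]\neq\emptyset$. For each $i$, take a nondeterministic finite automaton $\N_i$ for $K_i\setminus\{\varepsilon\}$ in the usual normal form: it has one initial state, with no incoming transition, and one final state, with no outgoing transition, and every transition lies on an accepting path. Merge the four initial states and the final states of $\N_1$ and $\N_2$ into one state $t$. Add two fresh paths into $t$ that spell $w$ and $w'$, and call their first states $s$ and $s'$ (an empty path starts at $t$). Every word of $K$ labels a path from $t$. By K\"onig's lemma, every word of $[K]$ labels an infinite path from $t$. Delete the states from which no infinite path starts, and give all others to $\Pl1$. The result is an arena containing $s$, $s'$ and $t$. Let $\sigma$ be a UFM strategy based on $\M$ in it.

A play from $s$ or $s'$ reads $w$ or $w'$ before reaching $t$, and reads a word of $K_1\cup K_2$ between consecutive visits to $t$. So the memory state is $m$ at every visit, and $\sigma$ always picks the same edge at $t$. Say that this edge comes from $\N_i$, and let $J=K_i^*$ if $i\le2$ and $J=K_i$ otherwise. After reaching $t$, the plays of $\sigma$ from $s$ and $s'$ stay in $\N_i$. As every transition of $\N_i$ lies on an accepting path, they spell words of $w[J]$ and $w'[J]$, respectively. By optimality, these two plays are at least as good as all plays from $s$ and $s'$, hence as all words of $w[K]$ and $w'[K]$, respectively.
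\end{proof}

\section{From monotony and selectivity to finite memory}
\label{sec:sufficiency}

We prove the three observations of Section~\ref{sec:intro} in order.

\subsection*{Lassos suffice}

The first step concerns a single play and ignores who owns the states.

\begin{lem}
\label{lem:lasso}
Let $\pref$ be $\M$-selective, let $t$ be a state of an $\M$-arena $\A$, and let $w\in L_{\minit,\mu(t)}$. For every play $\pi$ from $t$, there is a lasso $\ell$ from $t$ such that $w\,\col(\pi)\pref w\,\col(\ell)$.
\end{lem}

\begin{proof}
We use induction on the number of edges. If $\pi$ is not already a lasso, it leaves some state $r$ by two different edges. Write $\pi=\rho\pi'$, where $\rho$ ends at the first visit to $r$, and let $u=w\,\col(\rho)$. Partition the edges leaving $r$ into two nonempty sets. For $j=1,2$, let $\A_j$ be $\A$ with only the $j$th set kept at $r$. Let $H_j$ be the set of words spelled by the histories of $\A_j$ from $r$, and $K_j$ the set of words spelled by those that also end in $r$. These languages are regular, $K_j\subseteq L_{\mu(r),\mu(r)}$, and $u\in L_{\minit,\mu(r)}$.

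Cutting the prefixes of $\pi'$ at their visits to $r$ shows that $\col(\pi')\in[(K_1\cup K_2)^*(H_1\cup H_2)]$. Since $K_j^*\subseteq H_j$, selectivity gives a word $x\in[H_1\cup H_2]$ with $u\,\col(\pi')\pref ux$. One of the prefix-closed languages $H_j$ contains infinitely many prefixes of $x$. By K\"onig's lemma, $x=\col(\pi'')$ for a play $\pi''$ of $\A_j$ from $r$. Thus $\rho\pi''$ is a play of $\A_j$ from $t$ with $w\,\col(\pi)\pref w\,\col(\rho\pi'')$, and the induction hypothesis applies to it.
\end{proof}

\subsection*{Backward induction}

For the rest of this section, \emph{assume that $\pref$ is $\M$-monotone and that $\pref$ and $\invpref$ are $\M$-selective}.

\begin{lem}
\label{lem:root}
Let $t$ be a state of an $\M$-arena $\A$. There are strategies $\tau_1$ of $\Pl1$ and $\tau_2$ of $\Pl2$, defined on the histories from $t$, with the following properties.
\begin{enumerate}
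\item[(a)] The owner of $t$ always picks the same edge at $t$.
\item[(b)] If $\pi_1$ and $\pi_2$ are plays from $t$ consistent with $\tau_1$ and $\tau_2$ respectively, then $w\,\col(\pi_2)\pref w\,\col(\pi_1)$ for all $w\in L_{\minit,\mu(t)}$.
\end{enumerate}
\end{lem}

The lassos from the root of the unfolding are just the branches of a finite tree, each closed by a back edge. Backward induction takes care of these lassos, and Lemma~\ref{lem:lasso} takes care of all other plays.

\begin{proof}
Write $x\preceq y$ if $wx\pref wy$ for all $w\in L_{\minit,\mu(t)}$. This preorder is total on ultimately periodic words. Indeed, such a word $uz^\omega$ is the only element of $[uz^*]$. So if $wy\sqsubset wx$ for one $w\in L_{\minit,\mu(t)}$, then monotony gives $y\preceq x$.

Let $\U$ be the unfolding of $\A$ from $t$. Working up from the leaves of the tree, give each edge and each state of $\U$ an ultimately periodic word as its \emph{value}:
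\begin{itemize}
\item a back edge gets the word spelled by the lasso that descends from the root, takes this edge, and repeats the cycle so closed;
\item a tree edge gets the value of its target;
\item a state of $\Pl1$ (resp.\ $\Pl2$) selects an outgoing edge of $\preceq$-greatest (resp.\ $\preceq$-least) value, and gets that value.
\end{itemize}
The edges selected by $\Pl i$ form a memoryless strategy in $\U$. Let $\tau_i$ be the corresponding strategy in $\A$. Property~(a) holds because only the root corresponds to $t$.

Let $v$ be the value of the root, and let $\U_i$ be $\U$ without the unselected edges of $\Pl i$. Then $\pi_i$ corresponds to a play of $\U_i$ from the root. Values never decrease along a descent in $\U_1$, up to and including its first back edge. So every lasso $\ell_1$ of $\U_1$ from the root satisfies $v\preceq\col(\ell_1)$. Likewise, every lasso $\ell_2$ of $\U_2$ from the root satisfies $\col(\ell_2)\preceq v$. Given $w$, apply Lemma~\ref{lem:lasso} to $\pi_2$ in $\U_2$ with $\pref$, and to $\pi_1$ in $\U_1$ with $\invpref$. It yields lassos $\ell_2$ and $\ell_1$ such that
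\[
w\,\col(\pi_2)\pref w\,\col(\ell_2)\pref wv\pref w\,\col(\ell_1)\pref w\,\col(\pi_1).\qedhere
\]
\end{proof}

\subsection*{Memoryless optimal strategies}

\begin{thm}
\label{thm:memoryless}
In every $\M$-arena $\A$, each player has a memoryless strategy that is optimal from all states labeled $\minit$.
\end{thm}

We show that a player can give up all edges but one at any of his states, and then iterate.

\begin{proof}
The conclusion of Lemma~\ref{lem:root} is symmetric in the players, so we only treat $\Pl1$. Let $t\in S_1$, and take $\tau_1,\tau_2$ from that lemma. Let $\A'$ be $\A$ with only the edge picked by $\tau_1$ kept at $t$.

Given any strategy $\sigma$ of $\Pl1$ in $\A$, let $\sigma'$ follow $\sigma$ until the first visit to $t$, and then follow $\tau_1$ as if the play had started there. By~(a), $\sigma'$ is a strategy in $\A'$. We claim that it is at least as good as $\sigma$ from every state $s$ labeled $\minit$. Consider a play from $s$ consistent with $\sigma'$. If it avoids $t$, it is also consistent with $\sigma$. Otherwise it has the form $\rho\pi_1$, where $\rho$ ends at the first visit to $t$ and $\pi_1$ is consistent with $\tau_1$. After $\rho$, let $\Pl1$ continue with $\sigma$ instead, and let $\Pl2$ start playing $\tau_2$. This produces a play $\rho\pi_2$ consistent with $\sigma$, where $\pi_2$ is consistent with $\tau_2$. Since $\col(\rho)\in L_{\minit,\mu(t)}$, property~(b) gives $\col(\rho\pi_2)\pref\col(\rho\pi_1)$, which proves the claim.

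Repeat this step in $\A'$ with another state of $\Pl1$, and so on through $S_1$. No edge of $\Pl2$ is ever deleted, so a strategy of $\Pl1$ in any of these arenas has the same consistent plays there as in $\A$. In the last arena, $\Pl1$ has a single strategy, and it is memoryless. By transitivity, it is at least as good as every strategy in $\A$ from every state labeled $\minit$.
\end{proof}

\subsection*{UFM strategies}

\begin{cor}
\label{cor:UFM}
In every arena $\A$, both players have UFM strategies based on $\M$.
\end{cor}

\begin{proof}
Form the product arena with states $S\times M$, where $(s,m)$ has the owner of $s$. It has an edge of color $c$ from $(s,m)$ to $(s',\upd(m,c))$ for each edge $(s,c,s')$ of $\A$ and each $m\in M$. This is an $\M$-arena with $\mu(s,m)=m$. Paths of $\A$ from $s$ correspond bijectively to paths of the product from $(s,\minit)$, with the same colors and owners. This correspondence preserves optimality and turns memoryless strategies of the product into strategies based on $\M$. Theorem~\ref{thm:memoryless} concludes the proof.
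\end{proof}

\section{Discussion}
\label{sec:discussion}

\paragraph{Technical features.}
Each hypothesis enters Section~\ref{sec:sufficiency} at one place. Selectivity reduces plays to lassos, and monotony makes lassos comparable. The monotony of $\invpref$ is never used, and that of $\pref$ is used only for single ultimately periodic words. Thus, when both relations are $\M$-selective, this weak form of monotony implies the full one for both, by Theorem~\ref{thm:necessity}.

\paragraph{By-products.}
Two more results of~\cite{BLORV22} follow from the same argument. First, the UFM strategies $\sigma_1,\sigma_2$ of Corollary~\ref{cor:UFM} form a Nash equilibrium from every state $s$. To see this, apply Lemma~\ref{lem:root} at $(s,\minit)$ with $w$ empty. Each $\sigma_i$ is at least as good as $\tau_i$ from $s$, so property~(b) carries over to $\sigma_1,\sigma_2$. Taking either $\pi_1$ or $\pi_2$ to be their common play shows that neither player gains by deviating.

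Second, suppose that $\Pl2$ has only one edge at each of his states. Then the only play of $\U_1$ from the root is already a lasso, and no hypothesis on $\invpref$ is needed. Together with Theorem~\ref{thm:necessity}, this gives the one-player equivalence: $\Pl1$ has UFM strategies based on $\M$ in all such arenas if and only if $\pref$ is $\M$-monotone and $\M$-selective.

\paragraph{Limits.}
The splitting scheme has uses beyond Theorem~\ref{thm:main} that we do not recover. It gives a variant of Theorem~\ref{thm:memoryless} with separate skeletons for prefixes and for cycles~\cite{BLORV22}. It extends to stochastic games~\cite{BORV23}, where a pair of memoryless strategies no longer produces a single lasso. It also gives quantitative bounds when the memory grows slowly with the arena~\cite{Koz22}, whereas our unfolding can be exponentially larger than the arena.

\end{document}
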